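# Exact large-dimensional limit of simple fluctuations in mode-coupling theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The non-Gaussian parameter $\alpha_2$ distinguishes mode-coupling theory (MCT) from the exact mean-field theory of glasses, but its MCT behavior in large dimension $d$ is known only through power-counting bounds. We solve the long-time MCT equations as $d\to\infty$, with proofs, for hard spheres and for the Mari–Kurchan model. The critical packing fraction is asymptotic to $a_*d^22^{-d}$, with $a_*=0.22172\ldots$ given in closed form. In the glass, $\alpha_2$ diverges as $-\sqrt d$, rather than linearly in $d$, and the mean quartic displacement is negative and of order $d^{-9/2}$. We determine the amplitudes of both laws. A Gaussian ansatz does not remove the problem, since it gives $\alpha_2\to-1$.

## 1. Introduction

A theory of glass formation should describe the fluctuations of particle displacements as well as their mean. The simplest measure of these fluctuations is the non-Gaussian parameter (NGP), formed from the mean squared displacement (MSD) and the mean quartic displacement (MQD). In dynamical mean-field theory (DMFT), which is exact as $d\to\infty$, the NGP is of order $1/d$ [1,2].

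Laudicina et al. [3] compared this behavior with MCT [4] for hard spheres (HS) and the Mari–Kurchan (MK) model. Power counting in the glass gave them an MSD of order $d^{-5/2}$, an MQD of order $d^{-4}$ and an NGP of order $d$, which they presented as upper bounds. They observed negative MQDs numerically without identifying the cause. They also left open whether a Gaussian ansatz restores a vanishing NGP.

Their analysis builds on Schmid and Schilling [5], who found that the non-ergodicity parameter (NEP) becomes a step at a wavenumber near $0.15\,d^{3/2}$, and who fitted $\varphi_c\approx0.22\,d^22^{-d}$. The exponents were supported by scaling arguments, while the constants were numerical. Ikeda and Miyazaki [6] found the same density scaling, together with negative dips in the van Hove function. Jin and Charbonneau [7] obtained the same fit, and the MSD exponent, for the random Lorentz gas. Recent work on MCT for the MK model concerns higher-order closures in $d=3$ [8].

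In this article we show that the step is a stationary Fisher–KPP front in the variable $d\ln q$. Marginal stability of its tail fixes the critical density and the position of the step. Its profile fixes the NGP. We adapt two classical tools for such fronts: compactly supported subsolutions [9] and Laplace-transform uniqueness arguments [10,11].

We first state the equations and the results. We next analyze the memory kernel, locate the front and determine its shape. Finally, we evaluate the moments and examine the Gaussian ansatz.

## 2. Dimensional Scalings of MCT

### 2.1 Long-Time Equations

Consider spheres of unit diameter at number density $\rho$ and packing fraction $\varphi$, and write
$$B=2^d\varphi=ad^2,\qquad \nu=d/2 .$$
As in Refs. [3,5], the static input is $c(k)=-(2\pi/k)^\nu J_\nu(k)$, with $S=1/(1-\rho c)$ for HS.

Let $\mathbf p=\mathbf q-\mathbf k$ and $z=\sqrt d\,\hat{\mathbf q}\cdot\hat{\mathbf k}$. We denote by $\mathbb E$ the average over $\hat{\mathbf k}$, under which $z$ has density $\varpi_d(z)\propto(1-z^2/d)_+^{(d-3)/2}$. With $W(k)=kJ_\nu(k)^2$ and $v_k=(\mathbf q\cdot\mathbf k)c(k)$, the tagged and collective kernels are
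$$\mathcal F[s,u](q)=\frac{\rho}{q^4}\int\frac{d^dk}{(2\pi)^d}v_k^2\,s(k)u(p)=\frac B{q^2}\int_0^\infty dk\,W(k)s(k)\,\mathbb E[z^2u(p)],\tag1$$
$$\mathcal G[f](q)=\frac{\rho S(q)}{2q^4}\int\frac{d^dk}{(2\pi)^d}S(k)S(p)(v_k+v_p)^2f(k)f(p).$$

Let $\Phi(m)=m/(1+m)$. The tagged NEP solves $u=\Phi(\mathcal F[s,u])$, where:

- for the MK model, $s=f=u$;
- for HS, $s=Sf$, and the collective NEP solves $f=\Phi(\mathcal G[f])$.

These maps are increasing. As usual, we take the largest solution vanishing above a cutoff $k_{\max}$, and then let $k_{\max}\to\infty$. This monotone limit solves the equations without cutoff and lies above every compactly supported subsolution. We define $\varphi_c$ as the infimum of the $\varphi$ for which $f\not\equiv0$.

The long-time moments are [3,12]
$$m_0=B\int_0^\infty Wsu\,dk,\qquad m_2=\frac B{d+2}\int_0^\infty Ws\Big[3u''+\frac{d-1}ku'\Big]dk,\tag2$$
$$\langle\Delta r^2\rangle=\frac{2d}{m_0},\qquad \alpha_2=1+m_2,\qquad\langle\Delta r^4\rangle=\Big(1+\frac2d\Big)(1+\alpha_2)\langle\Delta r^2\rangle^2.\tag3$$

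### 2.2 Exact Large $d$ Scalings

**Theorem 1.** For HS and for the MK model,
$$\lim_{d\to\infty}\frac{2^d\varphi_c}{d^2}=a_*=\frac{4\sqrt\pi\;e^{(3-\sqrt2)/2}}{(25+22\sqrt2)\sqrt{3-\sqrt2}}\approx0.22172 .$$

To describe the glass, let $\mu(d\kappa)=\kappa\,d\kappa/(\pi\sqrt{\kappa^2-1/4})$ on $\kappa>1/2$. For $x>0$ define
$$(K_x\psi)(\xi)=\frac a{x^2}\int\mu(d\kappa)\,\mathbb E_0\big[z^2\psi(\xi+\tfrac12w^2-wz)\big],\qquad w=\kappa/x,$$
where $\mathbb E_0$ averages over a standard normal $z$. Substituting $\kappa^2=\frac14+\tau^2$ and performing two Gaussian integrals gives $K_xe^{-y\xi}=aG(x,y)e^{-y\xi}$ for $0<y<1$, with
$$G(x,y)=\frac1{x\sqrt{2\pi y(1-y)}}\Big[\frac1{1-y}+\frac{y^2}{4x^2}\Big]e^{-y(1-y)/8x^2}.\tag4$$
For $a>a_*$, let $x_a$ be the largest root of $a\min_yG(x,y)=1$, and let $y_a$ be the minimizer at that root.

**Theorem 2.** Fix $a>a_*$. The equation $F=\Phi(K_{x_a}F)$ has exactly one solution that decays exponentially at $+\infty$ and has $F(0)=1/2$. The integral $I=\int F'(\xi)^2d\xi$ satisfies $0<6I\le y_a$.

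For both models there is $k_0\sim x_ad^{3/2}$ such that $u(k_0e^{\xi/d})\to F(\xi)$. Moreover,
$$\langle\Delta r^2\rangle\sim\frac{2\pi}{ax_a}\,d^{-5/2},\qquad \alpha_2\sim-\frac{a(1+6I)}{2\pi x_a}\,\sqrt d,\qquad\langle\Delta r^4\rangle\sim-\frac{2\pi(1+6I)}{ax_a^3}\,d^{-9/2}.$$

Here $\sim$ means that the ratio tends to one. No probability distribution has these moments. As $a\downarrow a_*$, we have $x_a\to0.1744$ and $y_a\to0.2612$, so the amplitude of $-\alpha_2/\sqrt d$ lies between $0.202$ and $0.256$.

**Table 1.** Large $d$ behavior in the glass. The last column is derived in Sec. 6.2.

| Quantity | DMFT | MCT bounds [3] | MCT, exact | MCT Gaussian, exact |
|---|---|---|---|---|
| $\langle\Delta r^2\rangle$ | $d^{-1}$ | $d^{-5/2}$ | $d^{-5/2}$ | $d^{-1}$ |
| $\langle\Delta r^4\rangle$ | $d^{-2}$ | $d^{-4}$ | $-d^{-9/2}$ | $d^{-3}$ |
| $\alpha_2$ | $d^{-1}$ | $d$ | $-d^{1/2}$ | $\to-1$ |

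## 3. Large $d$ Limit of the Memory Kernel

Throughout, $d$ is large. The symbols $b$ and $C$ denote positive constants independent of $d$, and $\lesssim$ hides such a constant. The estimates of this section are uniform for bounded $a$. We write
$$q=xd^{3/2},\qquad k=\kappa d,\qquad w=k\sqrt d/q=\kappa/x .$$

### 3.1 Static Input

We use three properties of $W$.

**(W1)** $W(k)\le e^{-bd}(k/d)^{10}$ for $k\le0.4d$.

For $k\le0.3d$ this follows from $|J_\nu(k)|\le(k/2)^\nu/\Gamma(\nu+1)$. In the remaining range, Kapteyn's inequality [13] gives $|J_\nu|\le0.92^\nu$.

**(W2)** The distribution functions of $\mu_d(d\kappa)=W(\kappa d)\,d\kappa$ converge to that of $\mu$.

Indeed, Lommel's formula reads $\int_0^kW=\frac12[k^2J_\nu'^2+(k^2-\nu^2)J_\nu^2]$. By Debye's expansion [13], this is asymptotic to $\sqrt{k^2-\nu^2}/\pi$ at fixed $k/\nu>1$. Monotonicity covers $k\le\nu$.

**(W3)** For $k\ge d$, $W=1/\pi+U'+O(d^2/k^2)$, with $W$ and $U$ uniformly bounded.

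To see this, note that $j=\sqrt kJ_\nu$ solves $j''+Pj=0$, where $P=1-(\nu^2-\frac14)/k^2\ge\frac34$. The energy $E=j'^2+Pj^2$ satisfies $|E'|\le EP'/P$ and $E(\infty)=2/\pi$. Thus $E=2/\pi+O(d^2/k^2)$. Now use $W=E/2-(jj')'/2+(1-P)j^2$.

It follows that $\int_0^kW=k/\pi+O(d)$, and that $\int\kappa^{-i}\mu_d(d\kappa)\le C$ for $i=2,3,4$.

For HS, $c\le0$ on $k\le\nu$, and $\rho|c|\le B\,\Gamma(\nu+1)(2/k)^\nu$. Stirling's formula then gives $0<S\le1+e^{-bd}$ everywhere, and $|S-1|\le e^{-bd}$ for $k\ge0.4d$.

### 3.2 Action on Power Laws

**Lemma 1.** Fix $0<y<1$ and let $L_y(q)=q^{yd}\mathcal F[1,k^{-yd}](q)$. Then:

1. $L_y\lesssim\min(x^2,1/x)$.
2. $L_y(q)-aG(x,y)\to0$ uniformly in $q>0$.
3. The range $k\ge q/4$ contributes at most $e^{-bd}$ to $L_y$.

*Proof.* Put $t=k/q$ and $\gamma=z/\sqrt d$. For $t\le1$ we have $(p/q)^2=1-\gamma^2+(\gamma-t)^2\le4$. Hence
$$\varpi_d(z)(q/p)^{yd}\lesssim(1-\gamma^2)^{((1-y)d-3)/2}\big[1-\tfrac14(\gamma-t)^2\big]^{yd/2}\le e^{-bz^2-b(z-w)^2}.$$
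For $t>1$, exchanging $q$ and $k$ gives the bound $Ct^{-yd}e^{-bz^2-bd/t^2}$. In both cases,
$$\varpi_d(z)(q/p)^{yd}\lesssim e^{-bz^2}e^{-b\min(w^2,d)}(1+w)^{-4}.\tag5$$

Since $L_y=ax^{-2}\int\mu_d(d\kappa)\,\mathbb E[z^2(q/p)^{yd}]$, we obtain $L_y\lesssim\int\mu_d(d\kappa)\,x^2(x+\kappa)^{-4}$. This proves claim 1. Keeping the factor $e^{-b\min(w^2,d)}$ proves claim 3.

For bounded $\kappa$ and $z$, and $x$ in a compact subset of $(0,\infty)$, we have $d\ln(p/q)\to w^2/2-wz$ uniformly. Together with (W2) and (5), this proves claim 2 for such $x$. Both $L_y$ and $G$ are uniformly small as $x\to0$ or $x\to\infty$. ∎

The same domination gives the following limit. Let $\xi=d\ln(q/Q)$ with $Q\sim Xd^{3/2}$. Suppose that $s$ is bounded and tends to one uniformly on each interval $[0.4d,Rd]$. Suppose also that $u\to\psi(\xi)$ locally uniformly, with $u\lesssim e^{-y\xi}$ for some $0<y<1$. Then
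$$\mathcal F[s,u]\to K_X\psi\quad\text{locally uniformly in }\xi.\tag6$$

### 3.3 The Hard Sphere Vertex

Let $\mathcal F_-$ be the part of (1) with $0.4d\le k\le3q$ and $-1\le z\le0$.

**Lemma 2.** Let $0\le f\le1$.

1. $\mathcal G[f]\le3\mathcal F[f,f]$.
2. If $f\le Ak^{-yd}$ with $0<y<1$, then $|\mathcal G[f]-\mathcal F[Sf,f]|\le e^{-b_0d}Aq^{-yd}$ for $q\ge d$, where $b_0=b_0(y)>0$.
3. $\mathcal G[f]\ge\frac13\mathcal F_-[f,f]-e^{-bd}$ for $q\ge0.4d$.

*Proof.* Claim 1 follows from $(v_k+v_p)^2\le2v_k^2+2v_p^2$ and the symmetry $\mathbf k\leftrightarrow\mathbf p$.

By that symmetry, we may restrict $\mathcal G$ to $k<p$ and drop its factor $1/2$. Because $|J_\nu|\le1$, the term $v_p^2$ contributes on any region at most
$$\frac{CdB}{q^2}\int\frac{dk}k\,\mathbb E\big[p^2(k/p)^df(p)\big].\tag7$$

For claim 2, the region where $k,p\ge q/4$ is negligible by Lemma 1(3). So is the part $k\ge q/4$ of $\mathcal F[Sf,f]$. Where $k<q/4$, we have $3q/4\le p\le5q/4$, so (7) is at most $CB(4/9)^dAq^{-yd}$. The cross term $2v_kv_p$ is then exponentially small relative to $Aq^{-yd}$, by Cauchy–Schwarz and Lemma 1(1). Finally, $S(q)S(p)=1+O(e^{-bd})$ there.

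For claim 3, the region defining $\mathcal F_-$ has $k^2+q^2\le p^2\le16q^2$. Thus $(k/p)^2\le\min(0.9,k^2/q^2)$, and (7) is exponentially small. Now use $(v_k+v_p)^2\ge v_k^2/2-v_p^2$. ∎

### 3.4 The Marginal Point

In terms of $t=y(1-y)/4x^2$, Eq. (4) becomes
$$G=\sqrt{\frac2\pi}\,\frac{\sqrt t\,e^{-t/2}(1+yt)}{y(1-y)^2}.$$
Its stationarity conditions are
$$1+yt=\frac{1-y}{2y},\qquad\frac1{2t}+\frac y{1+yt}=\frac12 .$$
The first gives $t=(1-3y)/2y^2$, so $y<1/3$. The second then reduces to $(2y-1)(7y^2+2y-1)=0$. The only stationary point is therefore
$$y_*=\frac1{1+2\sqrt2},\qquad t_*=3-\sqrt2,\qquad x_*=\frac{y_*}{(\sqrt2\,t_*)^{1/2}}\approx0.1744,$$
and substitution gives $G(x_*,y_*)=1/a_*$.

At fixed $y$, $\ln G$ is strictly concave in $t$. At fixed $x$, $G$ is strictly convex in $y$, being a Laplace transform, and diverges at $y=0$ and $y=1$. Hence
$$G(x,y_*)\le1/a_*\le G(x_*,y).\tag8$$

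The smooth function $\min_yG(x,y)$ vanishes at infinity, and its only stationary point is $x_*$. Its derivative is thus negative for $x>x_*$. For $a>a_*$, this fact and concavity in $t$ give
$$a\min_yG(x,y)>1\quad(x_*\le x<x_a),\qquad aG(x,y_a)<1\quad(x>x_a).\tag9$$

## 4. Critical Packing Fraction and Position of the Front

### 4.1 Upper Bounds

Let $a\le a_*-\delta$. For a solution with cutoff, $A=\sup_qq^{y_*d}f(q)$ is finite. We have $\Phi(m)\le m$, so Lemma 1 and (8) give
$$A\le(a/a_*+o(1))A .$$
For HS we use Lemma 2(2) when $q\ge d$. When $q<d$, we use Lemma 2(1) and $L_{y_*}\lesssim1/d$. Thus $f\equiv0$, uniformly for such $a$.

Now let $a>a_*$, $X>x_a$ and $Q=Xd^{3/2}$. Consider the supremum $A$ of $(q/Q)^{y_ad}f(q)$. This ratio is at most one for $q\le Q$. By (9), it is at most $(1-\eta)A$ for $q>Q$, with fixed $\eta>0$. Hence $A\le1$. The argument also applies to $u$, and the bound is independent of the cutoff. We conclude that
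$$f(q),\,u(q)\le(Q/q)^{y_ad}\qquad\text{for each fixed }X>x_a.\tag{10}$$

### 4.2 Lower Bounds

Let $x_*<X<x_a$, $Q=Xd^{3/2}$ and $\xi=d\ln(q/Q)$. We first construct a subsolution of the limiting linear problem.

Let $K^R$ be $K_X$ restricted to $\kappa,|z|\le R$. Its multiplier on $e^{-y\xi}$ is convex in $y$. As $R\to\infty$, the multiplier increases to $aG(X,y)$ on $(0,1)$ and to infinity at $y=0,1$. By (9) and compactness, for large $R$ it has an interior minimum $\Lambda_0>1$. At the minimizing $y$,
$$K^R(e^{-y\xi}\chi)=\Lambda_0e^{-y\xi}\langle\chi(\xi+Y)\rangle,$$
where $Y$ is a bounded, nondegenerate random variable of mean zero.

Take $\chi=(1-\xi^2/\ell^2)_+^2$ with $\ell$ large.

- For $|\xi|\ge2\ell/3$, convexity gives $\langle\chi(\xi+Y)\rangle\ge\chi(\xi)$.
- Elsewhere, $\chi>1/4$ and $\chi''\ge-4/\ell^2$.

Thus $\psi=e^{-y\xi}\chi$ satisfies $K^R\psi\ge\Lambda_1\psi$ for some $\Lambda_1>1$. The same inequality holds for $\Psi(\xi)=\sup_{\tau\ge0}\psi(\xi+\tau)$, and it persists when $R$ is increased. Translate and normalize $\Psi$ so that it equals one for $\xi\le0$ and has support $(-\infty,\ell']$. Then $K^R\Psi>0$ on that support.

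Define
$$f_0(q)=\begin{cases}0,&q<0.4d,\\1-\eta,&0.4d\le q\le Rd,\\ \epsilon\Psi(\xi),&q>Rd.\end{cases}$$
Let $m$ be the kernel evaluated on $f_0$, namely $\mathcal F[f_0,f_0]$ or $\mathcal G[f_0]$. We check $\Phi(m)\ge f_0$ in three ranges, using Lemma 2 for HS.

1. For $0.4d\le q\le Q/5$, the region defining $\mathcal F_-$ has $k,p\in[0.4d,Q]$. Hence $m\gtrsim\epsilon^2B/q\gtrsim\epsilon^2\sqrt d$.
2. For $Q/5\le q\le Qe^{-L/d}$, keep only $k\le Rd$ in $\mathcal F_-$. Then $p^2\le q^2+(R^2+2XR)d^2\le Q^2$, provided $L=L(R)$ is large. Hence $m\ge bR\epsilon\ge2\epsilon$ for large $R$.
3. For $-L\le\xi\le\ell'$, convergence of the truncated kernel gives $m\ge(1-2\eta)\epsilon K^R\Psi\ge(1-2\eta)\Lambda_1\epsilon\Psi$. This implies $\Phi(m)\ge\epsilon\Psi$ for small $\eta$ and $\epsilon$.

Therefore $f\ge f_0$, which completes the proof of **Theorem 1**. The proof also covers the random Lorentz gas of Ref. [7], for which $s=1$.

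For HS we now have $s\ge Sf_0$, so the same three estimates give $u\ge f_0$. Thus $f,u\ge\epsilon$ on $[0.4d,Q]$ in both models.

Insert this bound into the kernels once more. For $Q/5\le q\le(1-\delta)Q$, keep $k\le\delta'q$ in $\mathcal F_-$, with $\delta'$ small. For $q<0.4d$ in the tagged equation, keep $Q/4\le k\le Q/2$. As in range 1, the kernels are $\gtrsim\sqrt d$. Since $X<x_a$ is arbitrary, for every fixed $\delta>0$,
$$1-f,\ 1-u\lesssim d^{-1/2}\qquad\text{on }[0.4d,(x_a-\delta)d^{3/2}].\tag{11}$$
For $u$, the bound also holds on $[0,0.4d]$.

## 5. Shape of the Front

From now on $a>a_*$ is fixed and $m=\mathcal F[s,u]$.

### 5.1 Regularity

Write $m=an/x^2$, where
$$n(q)=\int\mu_d(d\kappa)\,s(k)\int dz\,\omega(z)u(p),\qquad\omega=z^2\varpi_d .$$
Change the inner variable from $z$ to $p$, using $z=\sqrt d\,(q^2+k^2-p^2)/2qk$. The derivative $q\partial_q$ then acts only on the weight, as
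$$\omega\mapsto D\omega=(\beta-z)\omega'-\omega,\qquad\beta=\sqrt d\,q/k .$$
For $i\le3$, applying $q\partial_q$ a total of $i$ times gives a weight bounded by $C(1+\beta)^ie^{-bz^2}$. Also, $\int(D\omega)^2/\omega\,dz\lesssim(1+\beta)^2$. With Cauchy–Schwarz for the first derivative, we obtain
$$|n^{(i)}|\lesssim\int\mu_d\,s\,\Big(\frac1q+\frac{\sqrt d}k\Big)^i,\qquad|n'|^2\lesssim n\int\mu_d\,s\,\Big(\frac1q+\frac{\sqrt d}k\Big)^2.$$

By (10), $n\le\int\mu_d\,s\lesssim\sqrt d$. Hence, for $q\ge0.4d$,
$$|n'|\lesssim d^{-1/2}\sqrt n,\qquad|n''|\lesssim d^{-1},\qquad|n'''|\lesssim d^{-3/2}.\tag{12}$$
For $q<0.4d$, we have $n\gtrsim\sqrt d$, and $|u^{(i)}|$ is bounded by a power of $d$ times $(1+1/q)^i$. By (W1), this range contributes an exponentially small amount to (2).

### 5.2 The Front Has Finite Width

Let $k_0$ be the largest $q$ with $u(q)=1/2$. By (10) and (11), $k_0\sim x_ad^{3/2}$. Set $\xi=d\ln(q/k_0)$, and call $x_a/2\le x\le2x_a$ the *window*. There, (12) shows that $u$ has bounded first and second $\xi$-derivatives.

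Two lower bounds hold in the window.

**(A)** For every fixed $\ell$ and every $g\ge0$, $\ \mathcal F[s,g](\xi)\ge b_\ell\int_{\xi-\ell}^{\xi+\ell}g$.

To prove this, keep $R\le\kappa\le2R$ with $R=R(\ell)$ large. Shifts $d\ln(p/q)\in[-\ell,\ell]$ then correspond to bounded values $z\ge1$. At these values both $\omega$ and the Jacobian are bounded below.

**(B)** If $u\ge\epsilon$ on $[0,qe^{L/d}]$ and $L$ exceeds a fixed constant, then $m(q)\ge b\epsilon\sqrt{\min(L,d)}$.

To prove this, keep $z\ge0$ and $k\le\frac14q\sqrt{\min(L/d,1)}$. Then $p\le qe^{L/d}$, and $s\ge1/2$ for $k\ge0.4d$ by (11).

For $\xi'$ in the window, define
$$A(\xi')=\int_{\xi'-1}^{\xi'}u\,d\xi,\qquad\epsilon=\inf_{\xi\le\xi'}u .$$
Iterating (A) shows that $\epsilon>0$. Choose a fixed $L$ for which (B) gives $m\ge3\epsilon$. Then $u\ge1/2$ to the left of the window, $u\ge bA(\xi')$ on $[\xi'-L,\xi']$ by (A), and $u\ge\Phi(3\epsilon)$ in between. Since $\Phi(3\epsilon)>\epsilon$ for $0<\epsilon<2/3$, it follows that
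$$\inf_{\xi\le\xi'}u\ge bA(\xi').\tag{13}$$

**Behind the front.** The Lipschitz bound gives $A(0)\ge b$, so $u\ge b$ on $[0,k_0]$. We apply (B) in the window, and keep $k_0/8\le k\le k_0/4$ to its left. This gives
$$n(q)\gtrsim\Lambda^{1/2}\quad(q\le k_0),\qquad\Lambda=1+(k_0-q)/\sqrt d .$$
Now $1-u=x^2/(x^2+an)$. By (12), the first three derivatives of $(x^2+an)^{-1}$ are $O(d^{-i/2}n^{-3/2})$. Leibniz's rule, with $d^{-1/2}\lesssim x\lesssim1$ and $n\lesssim\sqrt d$, yields
$$1-u\lesssim x^2\Lambda^{-1/2},\qquad|u^{(i)}|\lesssim x\,d^{-i/2}\Lambda^{-3/4}\qquad(0.4d\le q\le k_0,\ i=1,2,3).\tag{14}$$

**Ahead of the front.** For $\xi\ge0$ we have $u\le1/2$, so $u\ge m/2$. Combining (13) with (B), for a large fixed $L$, gives $A(\xi'-L)\ge2A(\xi')$ whenever $\xi'\ge L+1$. Thus $A$ decays exponentially in the window. So does $u$, because the Lipschitz bound gives $u\lesssim\sqrt A$. Beyond the window we use (10). With (12),
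$$u\lesssim e^{-b\xi},\qquad|u'|\lesssim d^{-1/2}e^{-b\xi},\qquad|u^{(i)}|\lesssim d^{-i/2}\qquad(q\ge k_0,\ i=2,3).\tag{15}$$

By Arzelà–Ascoli and (6), every subsequence of $u(k_0e^{\xi/d})$ has a further subsequence converging in $C^1_{\rm loc}$. The limit solves $F=\Phi(K_{x_a}F)$, decays exponentially and has $F(0)=1/2$. Appendix A shows that this solution is unique and that $0<6I\le y_a$. The whole sequence therefore converges.

## 6. Behavior of the MSD and the NGP

### 6.1 Microscopic MCT

Equations (10) and (11) give $m_0\sim Bk_0/\pi$, which proves the MSD law.

For $m_2$, define $h=u[3u''+(d-1)u'/k]$. Since $d/k=1/(x\sqrt d)$ when $k=xd^{3/2}$, Eq. (14) gives
$$|h|\lesssim d^{-1}\Lambda^{-3/4},\qquad|h'|\lesssim d^{-3/2}\Lambda^{-3/4}\qquad(0.4d\le k\le k_0).$$
For $k\ge k_0$, Eq. (15) gives the same bounds with $e^{-b\xi}$ in place of $\Lambda^{-3/4}$. Consequently,
$$\int_d^\infty|h|\lesssim d^{-1/4},\qquad\int_d^\infty|h'|\lesssim d^{-3/4},\qquad|h|\lesssim d^{-7/4}\ \text{ on }[0.4d,k_0/2].$$

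For the MK model, $s=u$. For HS, Appendix B proves that
$$|s-u|\lesssim d^{-1/2}u+e^{-bd}\min(1,k_0^2/k^2)\qquad(k\ge0.4d).\tag{16}$$
Replacing $s$ by $u$ therefore changes the integral defining $m_2$ by $O(d^{-3/4})$. The range $k\le d$ also contributes $O(d^{-3/4})$.

On $k\ge d$, insert (W3) and integrate $U'h$ by parts. The oscillations of the Bessel function drop out, leaving
$$m_2=\frac B{d+2}\Big[\frac1\pi\int_d^\infty h\,dk+O(d^{-3/4})\Big].\tag{17}$$

Two contributions remain. First, integration by parts and dominated convergence, justified by (14) and (15), give
$$3\int_d^\infty uu''\,dk=-3\int_d^\infty u'^2\,dk+O(d^{-7/4})=-\frac{3d}{k_0}\,(I+o(1)).$$
Second, the same bounds give
$$\int_d^\infty\frac{(u^2)'}k\,dk=-\frac1{k_0}+\frac{1-u(d)^2}d+\int_d^\infty\frac{u^2-\mathbf 1_{k<k_0}}{k^2}\,dk=-\frac1{k_0}+O(d^{-2}).$$
This integral enters $\int h$ with the factor $(d-1)/2$. Because $d/k_0$ is of order $d^{-1/2}$, the error in (17) is negligible, and
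$$m_2\sim-\frac B{\pi k_0}\Big(\frac12+3I\Big)\sim-\frac{a(1+6I)}{2\pi x_a}\sqrt d .$$
Together with (3), this proves **Theorem 2**.

The term $1/2$ comes from the drop of the NEP from one to zero. The term $3I$ comes from the slope of the front, and is undefined if the NEP is replaced by a sharp step. Both make the MQD negative.

### 6.2 Gaussian Ansatz

Following Refs. [3,6], insert $f=u=e^{-Rk^2/2d}$ into (2), and impose $R=2d/m_0$. Here $2^d\varphi$ is of order $d$, and $Rd\to\bar R\in(0,\infty)$. We have
$$3u''+\frac{d-1}ku'=\Big[-\frac{(d+2)R}d+\frac{3R^2k^2}{d^2}\Big]u .$$
Self-consistency then gives the exact identity
$$m_2=-2+\frac{6R\,\overline{k^2}}{d(d+2)},$$
where the bar denotes an average with weight $Wsu$. By (W1)–(W3), $\overline{k^2}/d^2\to\frac14+\frac1{2\bar R}$. Hence
$$\alpha_2=-1+\frac{3+3\bar R/2}d+o(1/d),\qquad\langle\Delta r^4\rangle\sim\Big(3+\frac{3\bar R}2\Big)\bar R^2d^{-3}.$$
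The ansatz thus fails to restore a vanishing NGP. Its output even violates $\langle\Delta r^4\rangle\ge\langle\Delta r^2\rangle^2$.

## 7. Conclusion

The long-time MCT equations for HS and the MK model share a solvable large $d$ limit. A pinned Fisher–KPP front accounts for the fitted constant $0.22$ of Refs. [5,7]. It also confirms the MSD exponent of Refs. [3,7], and replaces the bounds of Ref. [3] on the MQD and NGP by exact laws with smaller exponents. The long-time MQD is negative in all sufficiently large dimensions at every fixed $a>a_*$. This is a property of the equations themselves, independent of any discretization.

Theorem 2 takes $d\to\infty$ at fixed $a>a_*$. It does not cover finite times or the point $\varphi=\varphi_c(d)$, at which the step position $0.15$ was measured for $d\le800$ [5]. The limiting dynamical exponents also remain open.

## Appendix A. Uniqueness and Slope of the Limiting Profile

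Write $K=K_{x_a}$ and $y=y_a$. Let $F$ be an exponentially decaying solution with $F(0)=1/2$, and set $N=KF=F/(1-F)$. The kernel $K$ has infinite mass, so we adapt the argument of Refs. [10,11] rather than quote it.

Define $\hat g(\zeta)=\int e^{\zeta\xi}g(\xi)\,d\xi$. Then $K$ acts as multiplication by $\hat K(\zeta)=aG(x_a,\zeta)$. On $(0,1)$, the function $\hat K-1$ vanishes only at $y$, where it has a double zero.

For all small $\zeta>0$, both $F$ and $N$ are $O(e^{-\zeta\xi})$ on the whole line, so their transforms exist. With $r=N-F=FN\ge0$,
$$\hat N=\frac{\hat K\,\hat r}{\hat K-1}.\tag{18}$$

Since $r\lesssim e^{-b\xi}N$ for $\xi>0$, the transform $\hat r$ converges a distance $b$ beyond the abscissa of convergence of $\hat N$. By Landau's theorem, the Laplace transform of a nonnegative function is singular at its real abscissa of convergence. Equation (18) therefore forces the abscissa of $\hat N$ to be $y$.

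The kernel has a density, so $|\hat K|<1$ on the line $\operatorname{Re}\zeta=y$, except at $y$ itself. By (4), $\hat K$ has Gaussian decay along vertical lines. Thus $N$ is analytic, and we may move the inversion contour past $y$. This gives
$$N(\xi)=(C_1\xi+O(1))e^{-y\xi}\quad(\xi\to\infty),\qquad C_1=2\hat r(y)/\hat K''(y)>0 .$$

**Comparison principle.** Suppose that $\tilde N\ge0$ satisfies $\tilde N\ge K\Phi(\tilde N)$, and that $\Delta=(N-\tilde N)_+$ is $O(e^{-y\xi})$ at $+\infty$. Then $N\le\tilde N$.

Indeed, $\Delta\le K[(1-F)\Delta]$. Taking transforms at real $\zeta<y$,
$$\hat K(\zeta)\,\widehat{F\Delta}(\zeta)\le(\hat K(\zeta)-1)\hat\Delta(\zeta)=O(y-\zeta).$$
Letting $\zeta\uparrow y$ gives $F\Delta=0$, and hence $\Delta=0$.

We apply this principle three times, with $\tau>0$.

1. Two solutions can be translated to have the same $C_1$. They then coincide.
2. Taking $\tilde N=N(\cdot-\tau)$ shows that $N$ is nonincreasing. By analyticity it is strictly decreasing, so $F(0)=1/2$ fixes the translation.
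3. The function $\tilde N=e^{y\tau}N(\cdot+\tau)$ has the same $C_1$, and is a supersolution because $\Phi$ is concave. Hence $N'\ge-yN$.

It follows that $0\le-F'\le yF(1-F)$, and so
$$0<I\le y\int_0^1F(1-F)\,dF=y/6 .$$

## Appendix B. Collective and Tagged Fronts for Hard Spheres

We prove (16). Fix a small $\delta>0$, and set
$$q_\pm=(x_a\pm\delta)d^{3/2},\qquad g=(q_+/q)^{y_ad},\qquad\epsilon=e^{-b_0d/2}.$$
By (10), $f,u\le g$. Lemma 2(2) gives $|\mathcal G[f]-\mathcal F[s,f]|\le\epsilon^2g$ for $q\ge d$, with $b_0$ independent of $\delta$.

The interval $[q_-,q_+]$ has length $O(\delta d)$ in $\xi$. Starting from (11) and applying (A) in unit steps, we obtain
$$f,u\ge e^{-C\delta d},\qquad g\le e^{C\delta d}\qquad\text{on }[q_-,q_+],\tag{19}$$
with $C$ independent of $\delta$. For small $\delta$, the error $\epsilon^2g$ is negligible at each step.

Let $V=\theta u+\epsilon g$, with $\theta=C'd^{-1/2}$. For large $C'$, we have $|f-u|\le V$ on $q\le q_-$. This follows from (11) when $q\ge0.4d$, and from $\epsilon g\ge1$ otherwise.

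The supremum $\Gamma=\sup|f-u|/V$ is finite. Suppose that $\Gamma>1$. We use the identities
$$f-u=(1-f)(1-u)\big(\mathcal G[f]-\mathcal F[s,u]\big),\qquad(1-u)\mathcal F[s,u]=u .$$
For $q\ge q_-$, they give
$$|f-u|\le\Gamma\big[\theta u(1-f)+(L_{y_a}+o(1))\,\epsilon g\big].$$

- For $q\ge q_+$, Eq. (9) bounds the bracket by $V-\eta\epsilon g$ for some $\eta>0$. Here $V\le(\theta+\epsilon)g$.
- On $[q_-,q_+]$, the bracket is at most $V-\theta fu+C\epsilon g$. By (19), this is at most $V-\theta fu/2$ for small $\delta$.

At fixed $d$, the ratio $|f-u|/V$ therefore stays below $\Gamma$ by a margin uniform in $q$. This is a contradiction, so $|f-u|\le V$.

For $q\ge q_-$ and small $\delta$, we have $\epsilon g\le e^{-b_0d/4}(q_-/q)^{y_ad}$. Combining this with (11) and $|S-1|\le e^{-bd}$ proves (16).
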